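\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[left=3.5cm,right=3.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title[Explicit monotone couplings]{Explicit monotone couplings for determinantal and other negatively dependent measures}
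\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Determinantal measures with ordered kernels are stochastically ordered, and in 2003 Lyons asked for a natural or explicit coupling that exhibits this order. We solve this problem for all ordered kernels on a finite set. The coupling copies the coordinates of one configuration into the other, in a random order given by a closed formula. It is exact, does not depend on the labelling of the $n$ points, and can be sampled in $O(n^3)$ operations. The same rule yields the covering couplings of Feder and Mihail.

On a countable set we construct a monotone coupling which is a factor of i.i.d.\ labels and respects all common symmetries of the two measures, provided that the difference of the kernels is invertible. For arbitrary ordered kernels, including those of the wired and free spanning forests, we obtain factors with exact marginals and an arbitrarily small probability of violating the order at any given point. These results follow from an abstract stability condition, which all strong Rayleigh measures satisfy.
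\end{abstract}

\maketitle

\section{Introduction}

Determinantal measures are among the basic examples of negatively dependent binary random variables. Let $W$ be a finite or countable set and let $Q$ be a \emph{kernel}, by which we mean a self-adjoint operator on $\ell^2(W)$ with $0\le Q\le I$. The determinantal measure $\bP^Q$ is the probability measure on $\{0,1\}^W$ such that
\[
 \bP^Q(x_i=1\text{ for all }i\in S)=\det (Q_{ij})_{i,j\in S}
\]
for every finite $S\subset W$. Uniform spanning trees and forests are of this form. We refer to \cite{L03,L14} for the basic properties of these measures, which we use freely.

A coupling $(X,Y)$ of two measures on $\{0,1\}^W$ is \emph{monotone} if $X\le Y$ coordinatewise almost surely. Much of the theory of negative dependence rests on monotone couplings that are only known to exist. The purpose of this article is to construct them.

\subsection{State of the art}

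Feder and Mihail \cite{FM} proved that the two conditionings of a random basis of a balanced matroid on one coordinate can be coupled so that they differ by a single exchange. Pemantle and Peres \cite{PP} formalized this as the \emph{stochastic covering property} (SCP) and showed that it follows from the \emph{strong Rayleigh property} (SRP) of Borcea, Br\"and\'en and Liggett \cite{BBL}. For determinantal measures the following comparison is known.

\begin{theorem}[Lyons \cite{L03}, Borcea--Br\"and\'en--Liggett \cite{BBL}]\label{T:known}
If $Q_1\le Q_2$ are kernels, then $\bP^{Q_1}$ and $\bP^{Q_2}$ admit a monotone coupling.
\end{theorem}

The proofs compare the probabilities of increasing events and then appeal to Strassen's theorem. On $n$ points this describes the coupling as the solution of a flow problem of size exponential in $n$. Lyons \cite[Section~10]{L03} posed the problem of finding a natural or explicit monotone coupling for two nested orthogonal projections, and he repeated it in \cite[Section~2]{L14}. Even the case when $Q_2-Q_1$ has rank one is of interest, as it covers the comparison of a process with its reduced Palm version, cf.\ M{\o}ller and O'Reilly \cite{MO}.

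To our knowledge, explicit constructions have so far been limited to special situations. Launay, Galerne and Desolneux \cite{LGD} obtain a determinantal sample by sequentially thinning a suitable product measure. Adamczak and Polaczyk \cite{AP} give a formula for a monotone coupling of independent Bernoulli variables conditioned on two consecutive values of their sum. They insert it into the random walk of Hermon and Salez \cite{HS} and deduce that this walk is \emph{stable}, in the sense that each coordinate is changed at a bounded total rate.

On infinite sets one also wants the coupling to respect symmetries. By an example of Mester \cite{Mes}, stochastic domination alone does not guarantee this. Lyons and Thom \cite{LT}, extending a result of Bowen \cite{Bow}, obtained invariant monotone couplings of determinantal measures on sofic groups, as limit points of couplings supplied by Theorem~\ref{T:known}. Recently it was shown in \cite{OAI} that the free spanning forest, and any single invariant strong Rayleigh process on a countable group, is a factor of i.i.d.\ labels.

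\subsection{Our contribution}

Like \cite{AP}, we make a monotone coupling explicit, and our arguments resemble that paper's in two further respects. The first is that the order in which coordinates are revealed in a martingale argument is ours to design. There it is adapted to the function whose concentration is studied. We adapt it to the pair of measures instead, and find a random order for which the conditional laws of \emph{one} measure form a martingale while the values are drawn from the \emph{other}. This solves Lyons's problem on finite sets, for all ordered kernels (Theorem~\ref{T:finite}). It also gives explicit covering couplings for all homogeneous measures with the SCP (Corollary~\ref{C:covering}).

The second is that dimension-free conclusions follow from a bound on the total influence of all coordinates on a single one. We formulate an analogue of the stability condition of \cite{AP} for external fields. Under this condition the time for which each coordinate is observed can be regulated by a feedback rule, simultaneously at infinitely many points. Combined with the sampler of \cite{OAI}, this gives monotone couplings that are factors of i.i.d.\ labels whenever $Q_2-Q_1\ge\varepsilon I$, with no assumption on the symmetry group (Theorem~\ref{T:factor}). Without this gap we obtain only an approximate version (Corollary~\ref{C:factor}).

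\subsection{Organization of the article}

Section~\ref{S:finite} contains the results for finite sets and Section~\ref{S:infinite} those for countable sets. The abstract statement behind the latter is formulated in Section~\ref{S:abstract}. The proofs occupy Sections~\ref{S:finite-proofs}, \ref{S:abstract-proofs} and~\ref{S:infinite-proofs}.

\section{Couplings on finite sets}\label{S:finite}

In this section $|W|=n<\infty$. We write $|x|=\sum_i x_i$ and call a measure on $\{0,1\}^W$ \emph{homogeneous} if $|x|$ is constant on its support. For a partial configuration $\sigma\in\{0,1\}^S$, where $S\subset W$, we denote by $\mu(\,\cdot\mid\sigma)$ the measure $\mu$ conditioned on $\{x_S=\sigma\}$.

\begin{definition}
A pair $(\mu,\nu)$ of probability measures on $\{0,1\}^W$ is \emph{conditionally ordered} if
\[
 \mu(x_i=1\mid\sigma)\le\nu(x_i=1\mid\sigma)
\]
for every $i\in W$ and every partial configuration $\sigma$ that has positive probability under both measures.
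\end{definition}

The following procedure turns a configuration $y$ from the support of $\nu$ into a configuration $x$.

\begin{definition}[Copying rule]\label{D:rule}
Start with $S=\emptyset$ and repeat these steps.
\begin{enumerate}
\item Compute $p_i=\mu(x_i=1\mid y_S)$ and $q_i=\nu(x_i=1\mid y_S)$ for $i\in W$, and set $J=\{i\colon 0<p_i<1\}$.
\item If $J=\emptyset$, stop and return $x=(p_i)_{i\in W}$.
\item If $p_i=q_i$ for some $i\in J$, choose one such $i$ uniformly at random. Otherwise choose $i\in J$ with probability proportional to
\begin{equation}\label{eq:weights}
 w_i=\frac{p_i(1-p_i)}{q_i-p_i}.
\end{equation}
Add the chosen index to $S$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:rule}
Let $(\mu,\nu)$ be conditionally ordered and let $\mu$ be homogeneous. If $Y\sim\nu$, then the copying rule applied to $Y$ is well defined and stops after choosing at most $n$ indices. Its output $X$ has law $\mu$ and satisfies $X\le Y$.
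\end{theorem}

\begin{remark}
The weights matter. If $\mu$ is supported on $\{|x|=1\}$ and $\nu$ is the point mass at $(1,\ldots,1)$, then $X$ is the indicator of the first chosen index, so neither a fixed nor a uniform order works in general. The proof uses the identity $\sum_i\Cov_\mu(f,x_i)=0$. Feder and Mihail \cite{FM} used this identity to find, for each increasing event, a coordinate suitable for an induction. The weights \eqref{eq:weights} give one random choice which is suitable for all functions $f$ at once.
\end{remark}

The first main result of the article is the solution of Lyons's problem on finite sets. When counting operations we assume exact arithmetic and access to uniform random numbers.

\begin{theorem}\label{T:finite}
Let $Q_1\le Q_2$ be kernels on a set of $n$ points.
\begin{enumerate}
\item[(a)] If $Q_1$ is an orthogonal projection, then the copying rule transforms $Y\sim\bP^{Q_2}$ into $X\sim\bP^{Q_1}$ with $X\le Y$, using $O(n^3)$ operations.
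\item[(b)] For general $Q_1$ the same is achieved by applying the rule to the kernels \eqref{eq:dilation} on $2n$ points, at the additional cost of one spectral decomposition.
\end{enumerate}
In both cases $|Y|-|X|\le\rank(Q_2-Q_1)$, and the law of $(X,Y)$ does not depend on the labelling of the points.
\end{theorem}

\begin{remark}
If $X\sim\bP^Q$, then $1-X\sim\bP^{I-Q}$. Applying the theorem to $I-Q_2\le I-Q_1$ thus gives a procedure which adds points to a given sample of $\bP^{Q_1}$. For instance, let $u_1,\ldots,u_n$ be an orthonormal basis. We can generate points $i_1,i_2,\ldots$ one at a time so that each $\{i_1,\ldots,i_k\}$ is determinantal for the projection onto the span of $u_1,\ldots,u_k$.
\end{remark}

\begin{example}[Free and w ired trees]
Let $G$ be a finite connected graph, and let $G^*$ be obtained by gluing a set of its vertices together. The uniform spanning trees of $G^*$ and $G$ correspond to nested projections \cite{BLPS}. For an unread edge $e$, the numbers $p_e$ and $q_e$ are the effective resistances across $e$ in $G^*$ and in $G$, after the edges already read have been contracted or deleted. The copying rule prunes a uniform spanning tree of $G$ to a uniform spanning tree of $G^*$.
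\end{example}

We now leave the determinantal setting. The hypothesis of the next statement holds for all homogeneous measures with the SCP, in particular for uniform bases of balanced matroids.

\begin{corollary}\label{C:covering}
Let $\pi$ be homogeneous, and assume that distinct coordinates have nonpositive covariance under all conditionings $\pi(\,\cdot\mid\sigma)$. Fix $l$ with $0<\pi(x_l=1)<1$. Let $\mu$ and $\nu$ be the laws of $x_{W\setminus\{l\}}$ given $x_l=1$ and $x_l=0$ respectively. Then the copying rule couples $\mu$ and $\nu$ so that $X\le Y$ and $|Y|=|X|+1$. It evaluates $O(n^2)$ conditional marginals of $\pi$.
\end{corollary}

\begin{remark}
Theorem~\ref{T:rule} also applies to two consecutive levels $\pi(\,\cdot\mid|x|=k)$ and $\pi(\,\cdot\mid|x|=k+1)$ of any measure with the SRP. They are conditionally ordered by \cite[Theorem~4.19]{BBL}, applied to the measures $\pi(\,\cdot\mid\sigma)$. For a product measure $\pi$ this is the pair coupled, by a different formula, in \cite[Lemma~7.1]{AP}.
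\end{remark}

\section{Couplings on countable sets}\label{S:infinite}

From now on, except in Section~\ref{S:finite-proofs}, $W$ is countable. Let $\Gamma$ be any group of permutations of $W$, and let $U=(U_i)_{i\in W}$ be independent uniform variables on $[0,1]$, called labels. A random pair of configurations is a \emph{$\Gamma$-factor of i.i.d.} if it equals $\Phi(U)$ for a Borel map $\Phi$ such that, for each $\gamma\in\Gamma$, we have $\Phi(\gamma U)=\gamma\Phi(U)$ almost surely.

Our second main result is the following.

\begin{theorem}\label{T:factor}
Let $Q_1,Q_2$ be kernels on $\ell^2(W)$ with $Q_2-Q_1\ge\varepsilon I$ for some $\varepsilon>0$. If $\Gamma$ preserves $\bP^{Q_1}$ and $\bP^{Q_2}$, then these measures have a monotone coupling which is a $\Gamma$-factor of i.i.d.
\end{theorem}

\begin{corollary}\label{C:factor}
Let $Q_1\le Q_2$ be arbitrary kernels and let $\Gamma$ preserve $\bP^{Q_1}$ and $\bP^{Q_2}$. For every $\varepsilon>0$ these measures have a coupling $(X,Y)$ which is a $\Gamma$-factor of i.i.d.\ and satisfies $\PP(X_i>Y_i)\le\varepsilon$ for all $i\in W$.
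\end{corollary}

\begin{remark}
Corollary~\ref{C:factor} applies to the wired and free spanning forests of any connected, locally finite graph, with labels on the edges and $\Gamma$ the automorphism group, cf.~\cite{BLPS}. Weak limit points as $\varepsilon\to0$ recover the existence theorem of \cite{LT}. Being a factor is not preserved by weak limits, and we do not know whether the corollary holds with $\varepsilon=0$.
\end{remark}

\section{Abstract formulation}\label{S:abstract}

We equip the probability measures on $\{0,1\}^W$ with the weak topology. A \emph{finite field} is a finitely supported vector $h\in\RR^W$. For such $h$, let $\mu^h$ be the probability measure proportional to $e^{\langle h,x\rangle}\mu(dx)$, and set
\[
 a_i(\mu,h)=\mu^h(x_i=1),\qquad
 \lambda_i(\mu,h)=\log\frac{a_i(\mu,h)}{1-a_i(\mu,h)}\in[-\infty,\infty].
\]
For fixed $i$ and $h$ both quantities are continuous in $\mu$.

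\begin{definition}[Stability under fields]\label{D:stable}
A measure $\mu$ is \emph{stable under fields} if for every finite field $h$ and every $i\in W$,
\[
 \Cov_{\mu^h}(x_i,x_j)\le0\quad\text{for all }j\ne i,
 \qquad
 \sum_{j\ne i}|\Cov_{\mu^h}(x_i,x_j)|\le\Var_{\mu^h}(x_i).
\]
We denote the class of such measures by $\calS$.
\end{definition}

The class $\calS$ is closed under weak limits and under the maps $\mu\mapsto\mu^h$. As we check in Section~\ref{S:infinite-proofs}, it contains every measure whose finite-dimensional marginals have the SRP.

\begin{definition}
For $g>0$ we write $\mu\le_g\nu$ if $\lambda_i(\mu,h)+g\le\lambda_i(\nu,h)$ for all $i\in W$ and all finite fields $h$. Here $\pm\infty+g=\pm\infty$.
\end{definition}

\begin{proposition}\label{P:abstract}
Let $\mu,\nu\in\calS$ be $\Gamma$-invariant and assume that $\mu\le_g\nu$ for some $g>0$. Then $\mu$ and $\nu$ have a monotone coupling which is a $\Gamma$-factor of i.i.d.
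\end{proposition}

\begin{remark}
In the proof both measures are revealed gradually by stochastic localization \cite{Eld}, driven by the same Brownian motions. Couplings of two localization processes have been used for other purposes in \cite{ES,AKV}. The new element is the choice of speeds. While coordinate $i$ is being observed, the difference between the two fields acting on it grows at rate $q_i-p_i$, where $p_i,q_i$ are the current marginals. We observe each coordinate until this difference reaches a level common to all coordinates. The observation time is thus inversely proportional to $q_i-p_i$, in parallel with \eqref{eq:weights}.
\end{remark}

\section{Proofs of the results of Section~\ref{S:finite}}\label{S:finite-proofs}

\begin{proof}[Proof of Theorem~\ref{T:rule}]
The partial configuration $Y_S$ has positive $\nu$-probability almost surely. By induction it also has positive $\mu$-probability, because an index $i$ is added to $S$ only when $0<p_i<1$. Hence all the conditional probabilities are defined and $p_i\le q_i$ for every $i$. Since $J\cap S=\emptyset$, at most $n$ indices are chosen.

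When the rule stops, $\mu(\,\cdot\mid Y_S)$ is the point mass at $X$. If $X_i=1$, then $q_i\ge p_i=1$, and so $Y_i=1$ almost surely. This proves that $X\le Y$.

It remains to identify the law of $X$. Let $S_t$ be the set $S$ after $t$ steps, kept constant once the rule has stopped. Let $\mathcal F_t$ be generated by the indices chosen in the first $t$ steps and the values of $Y$ at those indices. The probabilities used to choose an index depend only on the values already read. Therefore the conditional law of $Y$, given $\mathcal F_t$ and the next index, is $\nu(\,\cdot\mid Y_{S_t})$.

Fix $f\colon\{0,1\}^W\to\RR$, and put $\mu_t=\mu(\,\cdot\mid Y_{S_t})$ and $M_t=\mu_t(f)$. Suppose that $J\ne\emptyset$ at time $t$. For $i\in J$ and $b\in\{0,1\}$ write $f_{i,b}=\mu_t(f\mid x_i=b)$. Then
\[
 M_t=p_if_{i,1}+(1-p_i)f_{i,0},\qquad
 \Cov_{\mu_t}(f,x_i)=p_i(1-p_i)(f_{i,1}-f_{i,0}).
\]
If $i$ is chosen, then $M_{t+1}$ equals $f_{i,1}$ with probability $q_i$ and $f_{i,0}$ otherwise. Thus
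\[
 \EE[M_{t+1}-M_t\mid\mathcal F_t,\ i\text{ is chosen}]
 =\frac{q_i-p_i}{p_i(1-p_i)}\Cov_{\mu_t}(f,x_i).
\]
This vanishes if the rule chooses among indices with $p_i=q_i$. Otherwise we average with the weights \eqref{eq:weights}. The coordinates outside $J$ are constant under $\mu_t$, so
\[
 \EE[M_{t+1}-M_t\mid\mathcal F_t]
 =\frac{\sum_{i\in J}\Cov_{\mu_t}(f,x_i)}{\sum_{i\in J}w_i}
 =\frac{\Cov_{\mu_t}(f,|x|)}{\sum_{i\in J}w_i}=0,
\]
by the homogeneity of $\mu$. Hence $(M_t)$ is a martingale, and $\EE f(X)=\EE M_n=M_0=\mu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
For a positive semidefinite matrix $Q$ with $Q_{ii}>0$, let
\[
 Q/i=\Big(Q_{jk}-\frac{Q_{ji}Q_{ik}}{Q_{ii}}\Big)_{j,k\ne i}.
\]
By the Schur determinant formula, conditioning $\bP^Q$ on $x_i=1$ gives the determinantal measure on the remaining coordinates with kernel $Q/i$. Passing to complements, we see that conditioning on $x_i=0$ gives the kernel $I-(I-Q)/i$. For a vector $v$ supported outside $i$ we have
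\begin{equation}\label{eq:Schur}
 \langle v,(Q/i)v\rangle=\min_{t\in\mathbb C}\,\langle v+te_i,Q(v+te_i)\rangle,
\end{equation}
so both operations preserve the order of kernels. One-point marginals are diagonal entries of the kernel. By induction on the size of the partial configuration, the pair $(\bP^{Q_1},\bP^{Q_2})$ is therefore conditionally ordered.

If $Q_1$ is a projection, then $\bP^{Q_1}$ is supported on $\{|x|=\rank Q_1\}$ and Theorem~\ref{T:rule} applies. Each step updates the two kernels as above, which takes $O(n^2)$ operations. Moreover,
\[
 |Y|-|X|\le\rank Q_2-\rank Q_1\le\rank(Q_2-Q_1).
\]
This proves the assertions in case (a).

In case (b) we use a dilation, as is customary in this subject \cite{L03,L14}. Put $R=(I-Q_1)^{1/2}$ and $C=R^+(Q_2-Q_1)R^+$, where $R^+$ is the pseudoinverse of $R$. Since $0\le Q_2-Q_1\le R^2$, we have $0\le C\le I$ and $RCR=Q_2-Q_1$. On two disjoint copies of $W$ define
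\begin{equation}\label{eq:dilation}
 V=\begin{pmatrix}Q_1^{1/2}&R\\R&-Q_1^{1/2}\end{pmatrix},\quad
 \widehat Q_1=V\begin{pmatrix}I&0\\0&0\end{pmatrix}V,\quad
 \widehat Q_2=V\begin{pmatrix}I&0\\0&C\end{pmatrix}V.
\end{equation}
The matrix $V$ is self-adjoint and unitary. Thus $\widehat Q_1\le\widehat Q_2$ are kernels and $\widehat Q_1$ is a projection. Their upper left blocks are $Q_1$ and $Q_2$.

Extend $Y$ to $\widehat Y\sim\bP^{\widehat Q_2}$ by drawing the new coordinates successively from their conditional laws. This takes $O(n^3)$ operations. Part (a) gives $\widehat X\sim\bP^{\widehat Q_1}$ with $\widehat X\le\widehat Y$, and we let $X$ be the restriction of $\widehat X$ to the first copy of $W$. Then $X\sim\bP^{Q_1}$, $X\le Y$ and
\[
 |Y|-|X|\le|\widehat Y|-|\widehat X|\le\rank C\le\rank(Q_2-Q_1).
\]
Finally, the dilation, the conditional law of $\widehat Y$ given $Y$, and the copying rule all commute with relabelling.
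\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:covering}]
Let $\sigma$ have positive probability under $\mu$ and $\nu$, and let $i\ne l$. The covariance of $x_i$ and $x_l$ under $\pi(\,\cdot\mid\sigma)$ is nonpositive, which means that $\mu(x_i=1\mid\sigma)\le\nu(x_i=1\mid\sigma)$. If $\pi$ is supported on $\{|x|=k\}$, then $\mu$ and $\nu$ are supported on the levels $k-1$ and $k$. We conclude by Theorem~\ref{T:rule}.
\end{proof}

\section{Proof of the result of Section~\ref{S:abstract}}\label{S:abstract-proofs}

We write $\sd_i(\mu)=\Var_\mu(x_i)^{1/2}$. Our constructions will be Borel functions $F(z,U)$ of some data $z$ (measures, subsets of $W$, vectors) and of i.i.d.\ noise $U$ indexed by $W$. We call $F$ \emph{covariant} if for every $z$ and every permutation $\gamma$ of $W$,
\[
 F(\gamma z,\gamma U)=\gamma F(z,U)\quad\text{almost surely}.
\]
By Fubini's theorem, compositions of covariant maps that use independent noises are covariant. So are almost sure limits of covariant maps. One label can be split into countably many independent labels or Brownian paths, so fresh noise is always available.

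We will also use the fact that a martingale with values in the probability measures on $\{0,1\}^W$ converges weakly almost surely, and that the limit has the same expectation. This follows by considering the countably many cylinder sets.

The proof of Proposition~\ref{P:abstract} is an iteration of the following lemma.

\begin{lemma}\label{L:round}
Let $0<\eta\le g/6$. There is a covariant map which assigns to $\mu,\nu\in\calS$ with $\mu\le_g\nu$ random measures $\mu',\nu'\in\calS$ such that $\EE\mu'=\mu$, $\EE\nu'=\nu$, almost surely $\mu'\le_{g-\eta}\nu'$, and for all $i\in W$,
\begin{equation}\label{eq:progress}
 \EE\sd_i(\mu')\le e^{-g/16}\sd_i(\mu),\qquad
 \EE\sd_i(\nu')\le e^{-g/16}\sd_i(\nu).
\end{equation}
\end{lemma}

Before proving the lemma, we deduce the proposition from it.

\begin{proof}[Proof of Proposition~\ref{P:abstract}]
Put $g_0=g$, $\eta_r=2^{-r-4}g$ and $g_{r+1}=g_r-\eta_r$ for $r\ge0$. Then $g_r\ge7g/8$ and $\eta_r\le g_r/6$. Starting from $(\mu,\nu)$, apply Lemma~\ref{L:round} successively with parameters $(g_r,\eta_r)$ and fresh noise. We obtain two measure-valued martingales, which converge to some $\mu_\infty$ and $\nu_\infty$.

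By \eqref{eq:progress}, almost surely every coordinate has variance zero under both limits. Hence $\mu_\infty=\delta_X$ and $\nu_\infty=\delta_Y$ for some random configurations $X,Y$. Since $\EE\mu_\infty=\mu$ and $\EE\nu_\infty=\nu$, we have $X\sim\mu$ and $Y\sim\nu$. The one-point marginals are ordered at every stage, so $X\le Y$. The map $(\mu,\nu,U)\mapsto(X,Y)$ is covariant and $\Gamma$ fixes $\mu$ and $\nu$. Thus $(X,Y)$ is a $\Gamma$-factor of i.i.d.
\end{proof}

To prove Lemma~\ref{L:round} we need to run stochastic localization for time $\eta$ on a prescribed set of coordinates. Fix finite sets $\Lambda_m\uparrow W$, and for an arbitrary $h\in\RR^W$ put
\[
 \bar a_i(\mu,h)=\limsup_{m\to\infty}a_i(\mu,h\ind{\Lambda_m}).
\]
Given $A\subset W$ and continuous paths $b=(b_i)_{i\in W}$ on $[0,\eta]$, consider the equations
\begin{equation}\label{eq:SDE}
 h_i(t)=\ind{A}(i)\Big(b_i(t)+\int_0^t\big(\bar a_i(\mu,h(s))-\tfrac12\big)\,ds\Big),
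 \qquad i\in W,\ t\in[0,\eta].
\end{equation}
The next lemma is a minor adaptation of the sampler of \cite{OAI}, which builds on \cite{EM,NSZ}. For completeness we prove it at the end of this section.

\begin{lemma}\label{L:step}
For $\mu\in\calS$ the system \eqref{eq:SDE} has a unique solution with continuous coordinates, and this solution is a Borel function of $(\mu,A,b)$. If the $b_i$ are independent standard Brownian motions, then the limit
\[
 T(\mu,A,b)=\lim_{m\to\infty}\mu^{h(\eta)\ind{\Lambda_m}}
\]
exists almost surely and belongs to $\calS$. Both $h$ and $T$ are covariant, $\EE\,T(\mu,A,b)=\mu$, and for all $i\in W$,
\begin{equation}\label{eq:sd}
 \EE\sd_i\big(T(\mu,A,b)\big)\le e^{-\eta\ind{A}(i)/8}\sd_i(\mu).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:round}]
\emph{The construction.} Set $\mu_0=\mu$, $\nu_0=\nu$ and $D^0=0\in\RR^W$. Given $(\mu_n,\nu_n,D^n)$, define the set of active coordinates
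\[
 A_n=\{i\in W\colon D^n_i<g/2\}
\]
and take fresh Brownian motions $b^n$. Let $u$ and $v$ solve \eqref{eq:SDE} with the data $(\mu_n,A_n,b^n)$ and $(\nu_n,A_n,b^n)$ respectively. Put
\[
 \mu_{n+1}=T(\mu_n,A_n,b^n),\quad
 \nu_{n+1}=T(\nu_n,A_n,b^n),\quad
 D^{n+1}=D^n+v(\eta)-u(\eta).
\]
By Lemma~\ref{L:step}, $(\mu_n)$ and $(\nu_n)$ are martingales with values in $\calS$. We let $\mu'$ and $\nu'$ be their limits. These limits are covariant, belong to $\calS$ and have the required expectations.

\smallskip
\emph{An inequality preserved by the construction.} For a bounded vector $d\in\RR^W$ write
\[
 s_i(d)=d_i-\sup_{j\in W}\max(d_j,0).
\]
If $x_i$ is not constant under $\mu$, then
\[
 \frac{\partial\lambda_i(\mu,h)}{\partial h_j}=\frac{\Cov_{\mu^h}(x_i,x_j)}{\Var_{\mu^h}(x_i)}.
\]
This derivative equals one for $j=i$. By stability, the remaining derivatives are nonpositive and their absolute values sum to at most one. Integrating along a segment, we get for all finite fields $h,d$,
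\begin{equation}\label{eq:comparison}
 \lambda_i(\mu,h-d)+s_i(d)\le\lambda_i(\mu,h).
\end{equation}
If $x_i$ is constant, then both sides are the same infinite value, and \eqref{eq:comparison} still holds.

We claim that almost surely, for all $n$, all $i\in W$ and all finite fields $h,d$,
\begin{gather}
 0\le D^n_i\le g/2+\eta,\label{eq:bounded}\\
 \lambda_i(\mu_n,h-d)+g+s_i(D^n+d)\le\lambda_i(\nu_n,h).\label{eq:invariant}
\end{gather}
For $n=0$ this follows from \eqref{eq:comparison} and $\mu\le_g\nu$. Assume the claim for some $n$, and let $c(t)=v(t)-u(t)$. The Brownian terms cancel, so
\begin{equation}\label{eq:difference}
 c_i(t)=\ind{A_n}(i)\int_0^t\big(\bar a_i(\nu_n,v(s))-\bar a_i(\mu_n,u(s))\big)\,ds.
\end{equation}
In particular $|c_i(t)|\le\eta$. Together with \eqref{eq:bounded}, this gives
\[
 s_i\big(D^n+c(t)\ind{\Lambda_m}\big)\ge-\eta-(g/2+2\eta)\ge-g.
\]
Apply \eqref{eq:invariant} with $h=v(t)\ind{\Lambda_m}$ and $d=c(t)\ind{\Lambda_m}$. We obtain
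\[
 a_i(\mu_n,u(t)\ind{\Lambda_m})\le a_i(\nu_n,v(t)\ind{\Lambda_m}).
\]
Taking upper limits in $m$ shows that the integrand in \eqref{eq:difference} is nonnegative. Hence $0\le c(\eta)\le\eta\ind{A_n}$, which proves \eqref{eq:bounded} for $n+1$.

Next, fix $i,h,d$ and take $m$ so large that $i\in\Lambda_m$. Since $c(\eta)\ge0$,
\[
 s_i\big(D^n+d+c(\eta)\ind{\Lambda_m}\big)\ge s_i(D^{n+1}+d).
\]
Applying \eqref{eq:invariant} to the finite fields $h+v(\eta)\ind{\Lambda_m}$ and $d+c(\eta)\ind{\Lambda_m}$, we get
\[
 \lambda_i\big(\mu_n^{u(\eta)\ind{\Lambda_m}},h-d\big)+g+s_i(D^{n+1}+d)
 \le\lambda_i\big(\nu_n^{v(\eta)\ind{\Lambda_m}},h\big).
\]
Letting $m\to\infty$ gives \eqref{eq:invariant} for $n+1$, and the claim follows.

\smallskip
\emph{Decay of the variances.} Fix $i$ and let $N_n=|\{r<n\colon i\in A_r\}|$. The variable $N_{n+1}$ is known at time $n$. Therefore, by \eqref{eq:sd},
\[
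 Z_n=e^{\eta N_n/8}\sd_i(\mu_n)
\]
is a nonnegative supermartingale. The quantity $D^n_i$ grows by at most $\eta$ in each step, and $i$ stays active until it reaches $g/2$. Hence $N_\infty=\lim_nN_n$ satisfies $\eta N_\infty\ge g/2$. By Fatou's lemma,
\[
 e^{g/16}\,\EE\sd_i(\mu')\le\EE\liminf_nZ_n\le\sd_i(\mu).
\]
Moreover $\sup_nZ_n<\infty$ almost surely, so $\sd_i(\mu')=0$ on $\{N_\infty=\infty\}$. The same reasoning applies to $\nu'$. In particular \eqref{eq:progress} holds.

\smallskip
\emph{The remaining gap.} We have to show that almost surely, for all $i$ and all finite fields $h$,
\begin{equation}\label{eq:goal}
 \lambda_i(\mu',h)+g-\eta\le\lambda_i(\nu',h).
\end{equation}
If $i$ eventually becomes inactive, then $D^n_i\ge g/2$ for large $n$. By \eqref{eq:bounded} we then have $s_i(D^n)\ge-\eta$, and \eqref{eq:goal} follows from \eqref{eq:invariant} with $d=0$ by letting $n\to\infty$.

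If $i$ stays active forever, then $x_i$ is constant under both $\mu'$ and $\nu'$. Since $s_i(D^n)\ge-g$, inequality \eqref{eq:invariant} gives $a_i(\mu_n,0)\le a_i(\nu_n,0)$ for all $n$, so the two constants are ordered. Both sides of \eqref{eq:goal} are then infinite and correctly ordered.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:step}]
Stability gives $\sum_j|\partial a_i(\mu,h)/\partial h_j|\le2\Var_{\mu^h}(x_i)\le1/2$. Consequently
\[
 |\bar a_i(\mu,h)-\bar a_i(\mu,h')|\le\tfrac12\|h-h'\|_\infty
\]
whenever $h-h'$ is bounded, even if $h$ and $h'$ are not. Start the Picard iteration for \eqref{eq:SDE} at $\ind{A}b$. The $k$-th and $(k+1)$-st iterates differ at time $t$ by at most $(t/2)^{k+1}/(k+1)!$ in every coordinate. They thus converge to a solution, which is Borel in $(\mu,A,b)$. Any two solutions differ by at most $\eta$ in the supremum norm, and so they coincide by Gronwall's inequality.

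To identify the law of the solution, take $X\sim\mu$ and independent standard Brownian motions $(\beta_i)_{i\in W}$, independent of $X$. Put
\[
 \xi_i(t)=\ind{A}(i)\big(t(X_i-\tfrac12)+\beta_i(t)\big),
\]
and let $(\mathcal G_t)$ be the filtration generated by $\xi$ and by the $\beta_i$ with $i\notin A$. By the Cameron--Martin and Bayes formulas, the conditional law of $X$ given $(\xi_i(s))_{i\in\Lambda_m,\,s\le t}$ is $\mu^{\xi(t)\ind{\Lambda_m}}$. For each $t$, these measures converge almost surely to the conditional law of $X$ given $\mathcal G_t$, by martingale convergence. In particular,
\begin{equation}\label{eq:posterior}
 \bar a_i(\mu,\xi(t))=\EE[X_i\mid\mathcal G_t]\quad\text{almost surely}.
\end{equation}

Define $b_i=\beta_i$ for $i\notin A$, and
\[
 b_i(t)=\xi_i(t)-\int_0^t\big(\bar a_i(\mu,\xi(s))-\tfrac12\big)\,ds\quad\text{for }i\in A.
\]
By \eqref{eq:posterior} and Fubini's theorem, the $b_i$ are continuous $(\mathcal G_t)$-martingales. They differ from the $\beta_i$ by processes of finite variation, so they have the same brackets. By L\'evy's characterization they are independent standard Brownian motions. The process $\xi$ solves \eqref{eq:SDE} for this $b$, so $h=\xi$ by uniqueness. It follows that $T(\mu,A,b)$ exists almost surely and is the conditional law of $X$ given $\mathcal G_\eta$. Hence $\EE\,T=\mu$. Also $T\in\calS$, because $\calS$ is closed. Where the limit does not exist we set $T=\mu$, which makes $T$ Borel.

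By \eqref{eq:posterior}, another choice of the sets $\Lambda_m$ leads almost surely to the same $b$, and of course to the same $\xi$ and the same conditional law. As functions of $b$, both $h$ and $T$ are therefore almost surely independent of this choice. Applying a permutation $\gamma$ to all the data amounts to replacing $\Lambda_m$ by $\gamma^{-1}\Lambda_m$. This proves covariance.

Finally, the function $p\mapsto\sqrt{p(1-p)}$ is concave, so Jensen's inequality gives \eqref{eq:sd} for $i\notin A$. For $i\in A$ it allows us to replace $\mathcal G_\eta$ by the smaller $\sigma$-field generated by $\xi_i(\eta)$. Denoting by $\varphi_\pm$ the normal densities with means $\pm\eta/2$ and variance $\eta$, we get
\[
 \EE\sd_i(T)\le\EE\sqrt{\Var\big(X_i\mid\xi_i(\eta)\big)}
 =\sd_i(\mu)\int_\RR\sqrt{\varphi_+\varphi_-}=e^{-\eta/8}\sd_i(\mu).\qedhere
\]
\end{proof}

\section{Proofs of the results of Section~\ref{S:infinite}}\label{S:infinite-proofs}

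Theorem~\ref{T:factor} follows from Proposition~\ref{P:abstract} and the next two lemmas.

\begin{lemma}\label{L:SR}
If all finite-dimensional marginals of $\mu$ have the SRP, then $\mu\in\calS$. In particular $\bP^Q\in\calS$ for every kernel $Q$.
\end{lemma}

\begin{proof}
Fix a finite field $h$, an index $i$ such that $x_i$ is not constant, and a finite set $\Lambda$ containing $i$ and the support of $h$. The SRP is preserved by fields \cite{BBL} and implies the SCP \cite{PP}. Thus the laws of $x_{\Lambda\setminus\{i\}}$ under $\mu^h(\,\cdot\mid x_i=1)$ and $\mu^h(\,\cdot\mid x_i=0)$ have a monotone coupling in which at most one coordinate differs. The numbers
\[
 \mu^h(x_j=1\mid x_i=0)-\mu^h(x_j=1\mid x_i=1)
 =-\frac{\Cov_{\mu^h}(x_i,x_j)}{\Var_{\mu^h}(x_i)},\qquad j\in\Lambda\setminus\{i\},
\]
are therefore nonnegative and sum to at most one. It remains to let $\Lambda\uparrow W$. Determinantal measures have the SRP by \cite{BBL}.
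\end{proof}

\begin{lemma}\label{L:gap}
If $Q_1,Q_2$ are kernels with $Q_2-Q_1\ge\varepsilon I$, where $\varepsilon>0$, then $\bP^{Q_1}\le_g\bP^{Q_2}$ with $g=\log(1+\varepsilon^2)$.
\end{lemma}

\begin{proof}
Fix $i$ and a finite field $h$. After compressing the kernels to a finite set that contains $i$ and the support of $h$, we may assume that $W$ is finite. We may also assume that $\|Q_2\|<1$, by replacing $(Q_2,\varepsilon)$ with $(Q_2-tI,\varepsilon-t)$ and letting $t\downarrow0$.

For $r=1,2$ put $L_r=Q_r(I-Q_r)^{-1}$. Then $\bP^{Q_r}(x=\ind{S})$ is proportional to the principal minor of $L_r$ indexed by $S$. The total weight of all configurations in the field $h$ is thus proportional to $e^{\sum_jh_j}\det(L_r+\diag(e^{-h}))$. Separating the terms with and without the factor $e^{h_i}$, we find that the odds of $x_i=1$ equal $e^{h_i}m_r$, where $m_r$ is the Schur complement at $i$ of the matrix $L_r+\diag(e^{-h}\ind{W\setminus\{i\}})$. As in \eqref{eq:Schur},
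\[
 m_r=\min\Big\{\langle v,L_rv\rangle+\sum_{j\ne i}e^{-h_j}|v_j|^2\colon v_i=1\Big\}.
\]

The function $q\mapsto q/(1-q)$ is operator monotone on $[0,1)$ and has derivative at least one. Hence $Q_2\ge Q_1+\varepsilon I$ implies $L_2\ge L_1+\varepsilon I$, and so $m_2\ge m_1+\varepsilon$. On the other hand $Q_1\le(1-\varepsilon)I$, which gives $m_1\le(L_1)_{ii}\le1/\varepsilon$. We conclude that $m_2\ge(1+\varepsilon^2)m_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:factor}]
We may assume that $\varepsilon<1$. Put $\delta=\varepsilon/2$ and apply Theorem~\ref{T:factor} to the kernels $(1-\delta)Q_1$ and $(1-\delta)Q_2+\delta I$. This gives a factor of i.i.d.\ $(X^-,Y^+)$ with $X^-\le Y^+$. The law of $X^-$ arises from $\bP^{Q_1}$ by turning each one into a zero independently with probability $\delta$. The law of $Y^+$ arises from $\bP^{Q_2}$ by turning zeros into ones in the same way. We will undo these two operations.

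Let $\kappa(z)$ be the conditional law of a sample of $\bP^{Q_1}$, given that its thinned version equals $z$. The conditional law given $z_{\Lambda_m}$ is obtained by applying the field $\log\delta$ at the zeros of $z$ in $\Lambda_m$, and a field tending to $+\infty$ at the ones. It therefore belongs to $\calS$. By martingale convergence, $\kappa(X^-)\in\calS$ almost surely. Uniqueness of conditional laws gives $\kappa(\gamma X^-)=\gamma\kappa(X^-)$ almost surely for each $\gamma\in\Gamma$.

Starting from $\kappa(X^-)$, iterate the map $T$ of Lemma~\ref{L:step} with $A=W$ and fresh noise. By \eqref{eq:sd} the resulting martingale converges to a point mass $\delta_X$. The conditional law of $X$ given $X^-$ is $\kappa(X^-)$. Hence $X\sim\bP^{Q_1}$ and $\PP(X_i\ne X_i^-)\le\delta$ for all $i$. Exchanging the roles of zeros and ones, we obtain in the same way $Y\sim\bP^{Q_2}$ with $\PP(Y_i\ne Y_i^+)\le\delta$. The pair $(X,Y)$ is a $\Gamma$-factor of i.i.d., and $X^-\le Y^+$ gives $\PP(X_i>Y_i)\le2\delta=\varepsilon$.
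\end{proof}

\end{document}
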